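# Integer Games Are Hard in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Nash equilibrium problems with a fixed number of integer variables and polynomial costs of fixed degree. For a single decision maker, fixing the dimension makes linear and quadratic integer programming tractable. We show that this principle fails for games. Our main result is that computing a mixed equilibrium is PPAD-complete for two players who control one integer variable each. The same holds for two players with strictly convex quadratic costs and constantly many variables. In both cases an instance consists of constantly many numbers, and both best responses and equilibria of the continuous relaxation can be computed in polynomial time. It follows that solving the convexified game is PPAD-complete in fixed dimension. For pure equilibria, we show that deciding existence in dimension six is NP-complete for convex quadratic costs and for player-linear generalized games, and $\Sigma_2^p$-complete for quartic costs. Computing a pure equilibrium of a potential game is PLS-complete in fixed dimension. Finally, we identify three classes that remain tractable.

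## 1 Introduction

Equilibrium models with indivisible decisions lead to games in which every player solves an integer program. Harks and Schwarz [17] proposed to treat such games by convexification: strategy sets are replaced by their convex hulls and costs by their convex envelopes. They stressed that the value of this approach depends on finding classes for which the resulting problem is tractable.

In optimization, the most basic tractable class is that of fixed dimension. Köppe, Ryan and Queyranne [22] introduced integer programming games from this point of view and gave a polynomial algorithm for pure equilibria under certain piecewise linear costs. In most models, however, players interact through products of their variables, such as price times quantity. This paper asks whether fixed dimension makes these games tractable.

We first fix the model. Let $N=[n]:=\{1,\dots,n\}$ be the set of players. Player $i$ controls $x_i\in\mathbb Z^{k_i}$, and $x=(x_i,x_{-i})$ denotes a strategy profile.

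**Definition 1.** In an *integer game*, player $i$ minimizes a rational polynomial $\pi_i(x_i,x_{-i})$ over
$$X_i(x_{-i})=\{x_i\in\mathbb Z^{k_i}\mid A_ix\ge b_i\}.$$
The system $A_ix\ge b_i$ has integer data and contains lower and upper bounds on $x_i$. All numbers are encoded in binary. The *dimension* is $\sum_i k_i$, and the *degree* is the largest total degree of a cost function.

Such a game is a generalized Nash equilibrium problem (GNEP). It is a standard one (NEP) if the constraints of each player involve only her own variables. It is a *box game* if these constraints are just the bounds, and *jointly constrained* if all players have the same system. A game of degree at most two is *quadratic*. A quadratic game is *player-convex* or *player-linear* if every $\pi_i$ is convex or affine in $x_i$, respectively.

A profile $x$ is *feasible* if $x_i\in X_i(x_{-i})$ for all $i$. It is a *pure equilibrium* if, in addition, every $x_i$ is optimal. For NEPs we also consider *mixed equilibria*, written as lists of strategies with rational probabilities.

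We will use the following classical facts.

**Theorem 1.** *In fixed dimension, the following tasks take polynomial time:*

1. *solving a mixed-integer linear program [24];*
2. *minimizing a convex quadratic function over the integer points of a polytope [21];*
3. *computing an inequality description of the convex hull of these points [9, 18].*

Very recently, Ari and Hildebrand [1] and Wei [31] removed the convexity assumption from the second statement. Thus each player of a quadratic game of fixed dimension can solve her own problem efficiently. Our proofs do not depend on this extension.

### 1.1 Our Results and Organization of the Paper

Our main result (Theorem 2 in Section 3) states that computing a mixed equilibrium of a two-player box game is PPAD-complete in each of two settings. In the first, each player has a single variable and the degree is fixed. In the second, the dimension is fixed and the costs are quadratic and strictly convex in the own variables.

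Games described by constantly many numbers are therefore as hard as arbitrary bimatrix games. The difficulty needs both integrality and interaction, since best responses and equilibria of the continuous relaxation are easy to compute. As a consequence, solving the canonical convexified instance is PPAD-complete in fixed dimension (Corollary 1).

The proof rests on a tool developed in Section 2. It stores a long bit string in one integer so that constantly many arithmetic operations suffice to read a bit, change a bit, or verify an entire computation.

In Section 4 we turn to pure equilibria. For quadratic games of fixed dimension, Theorems 3 and 6 classify the existence problem as follows. The hardness results need only two players and six variables.

| | NEP | GNEP |
|---|---|---|
| player-linear | polynomial | NP-complete |
| player-convex | NP-complete | NP-complete |

For quartic costs, existence is $\Sigma_2^p$-complete in dimension six (Theorem 4). This matches its complexity in unbounded dimension. If all players have the same cost function, a pure equilibrium exists, but finding one is PLS-complete in fixed dimension (Theorem 5).

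Section 5 contains the tractable cases. They include the hole-free games of [17] within our player-linear class, and all quadratic games with one variable per player. Theorem 3 shows that hole-freeness cannot be dropped and that two variables per player are too many, unless P = NP.

### 1.2 Related Work

**Algorithms for integer games.** Besides [17], convexification underlies the cut-and-play method of Carvalho et al. [4]. Other exact methods use branching or cutting planes [11, 16, 29]. They come without polynomial bounds on the running time. The algorithm in [22] is polynomial in fixed dimension. It concerns pure equilibria and payoffs that are differences of piecewise linear convex functions, with a fixed number of convex pieces.

Duguet et al. [12] determined which of the four classes in the table, extended by continuous variables, always have a rational equilibrium when they have one at all. Their dividing line is the same as ours. Their examples use a binary variable to switch on a subproblem with quadratic optimal value, a device that also appears in our Theorem 3.

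**Complexity of equilibria.** Computing an equilibrium of a bimatrix game is PPAD-complete [8, 10]. Carvalho, Lodi and Pedroso [5, 6] deduced PPAD-hardness for integer programming games and proved that deciding existence is $\Sigma_2^p$-complete. In these reductions the number of variables grows with the input.

Chen and Deng [7] proved PPAD-completeness of a two-dimensional fixed point problem. Their function is given by an arbitrarily large circuit, whereas our input has constantly many coefficients. Over real boxes, such an input is easy. Polynomial games of fixed dimension and degree have equilibria of bounded support [30], and quantifier elimination [2] finds one in polynomial time.

**Hardness with few integer variables.** Manders and Adleman [25] proved NP-completeness of quadratic congruences, and Lemma 2 below is a variant of their encoding. Nguyen and Pak [27] proved hardness of Presburger sentences of fixed length. Both results concern decision problems. We are not aware of earlier PPAD- or PLS-hardness results for integer games of fixed dimension and degree. Further techniques that we borrow are credited where they are used.

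## 2 Short Programs

We write $t^+=\max(t,0)$, and $\mathbf 1[\cdot]$ denotes the truth value of a statement.

**Definition 2.** A *program* takes nonnegative integers as inputs and executes a sequence of instructions. Each instruction produces a nonnegative integer constant or one of
$$a+b,\qquad ab,\qquad (a-b)^+,\qquad \lfloor a/(b+1)\rfloor,$$
where $a,b$ are inputs or earlier results. A function constructed in a reduction is *short* if the reduction produces, in polynomial time, a program for it whose number of instructions is bounded by an absolute constant.

The constants in such a program may have polynomially many bits. Comparisons are short because $\mathbf 1[a\le b]=(1-(a-b)^+)^+$. Hence so are remainders, case distinctions and compositions of constantly many short functions. Signed values are stored as differences.

The first lemma is Gödel's coding of sequences.

**Lemma 1.** *For a given list $w_1,\dots,w_r$ of nonnegative integers, the function $k\mapsto w_k$ is short.*

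*Proof.* Let $Z=r!\,(1+\max_k w_k)$. The numbers $1+kZ$, $k\in[r]$, are pairwise coprime, since a prime dividing two of them would divide $Z$. The Chinese remainder theorem gives an integer $W$ of polynomial length with $w_k=W\bmod(1+kZ)$. ∎

**Lemma 2.** *Given integers $a_1,\dots,a_m$ and a power of two $M$, one can compute in polynomial time positive integers $K,\theta_1,\dots,\theta_m$ with the following properties.*

1. *$\theta_i\equiv a_i\pmod M$ for all $i$, and $H:=\sum_i\theta_i<K$.*
2. *The codes $\langle b\rangle:=\sum_i b_i\theta_i$ of the strings $b\in\{0,1\}^m$ are distinct.*
3. *An integer $0\le y<K$ is a code if and only if $K$ divides $y(H-y)$.*

*Proof.* Let $p_i$ be the $i$-th odd prime, let $q_i$ be its least power exceeding $2mM$, and put $K=\prod_i q_i$. The congruence $c_iK/q_i\equiv a_i\pmod M$ has two solutions $c_i$ in $[2M]$. They differ by $M$, so we can choose one that is not divisible by $p_i$. Setting $\theta_i=c_iK/q_i$ gives the first property.

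We have $\langle b\rangle\equiv b_i\theta_i$ and $H\equiv\theta_i$ modulo $q_i$, and $p_i\nmid\theta_i$. This gives the second property and shows that codes pass the test.

Conversely, let $K$ divide $y(H-y)$. Since $p_i\nmid H$, the prime $p_i$ divides only one of $y$ and $H-y$. Hence $y\equiv b_i\theta_i\pmod{q_i}$ for some $b_i\in\{0,1\}$. Thus $y\equiv\langle b\rangle\pmod K$, and both numbers lie in $[0,K)$. ∎

We call $V\subseteq\{0,1\}^m$ *linear* if it is given as the set of binary solutions of a system of integer linear equations.

**Lemma 3.** *Given linear sets $V_0,\dots,V_\tau\subseteq\{0,1\}^m$ and integer affine forms $\lambda_1,\dots,\lambda_r$, the code can be chosen so that the following functions are short:*

1. *the value $\lambda_k(b)$, given $k$ and $\langle b\rangle$;*
2. *the bit $b_i$ and the code of $b$ with this bit flipped, given $i$ and $\langle b\rangle$;*
3. *the test whether $y$ is the code of an element of $V_t$, given $t$ and $0\le y<K$.*

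*Proof.* On $\{0,1\}^m$, integer equations $\mu_1=\dots=\mu_p=0$ are equivalent to the single equation $\sum_jW^j\mu_j=0$ if $W>\max_{j,b}|\mu_j(b)|$. Indeed, the first nonzero $\mu_j(b)$ would otherwise be divisible by $W$. We append one such form for each $V_t$, and all coordinate forms $b_i$, to the list of forms. We denote its new length by $r$ again.

Choose an integer $A>\max_{k,b}|\lambda_k(b)|$ and write
$$\Lambda(b):=\sum_{k=1}^r(\lambda_k(b)+A)(2A)^{k-1}=a_0+\sum_{i=1}^m a_ib_i.$$
Apply Lemma 2 to $a_1,\dots,a_m$ and a power of two $M\ge(2A)^r$. As $0\le\Lambda(b)<M$, we have $\Lambda(b)=(a_0+\langle b\rangle)\bmod M$.

The $k$-th digit of this number in base $2A$ is $\lambda_k(b)+A$. It is extracted by looking up $(2A)^{k-1}$ with Lemma 1. Flipping bit $i$ adds $(1-2b_i)\theta_i$ to the code, and $\theta_i$ can be looked up as well. The last function combines the divisibility test of Lemma 2 with the evaluation of one form. ∎

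To apply the lemma, we build Boolean circuits from half adders. A *gate* reads two literals $p,q$, each a bit, a complemented bit or a constant. It has two bits $c,c'$ determined by the linear equation $p+q=2c+c'$. Since $c=p\wedge q$, every circuit can be put in this form, with all outputs among the gate bits. We write $\operatorname{tr}_C(u)$ for the vector of all gate bits of a circuit $C$ on input $u$.

## 3 Mixed Equilibria and Convexification

**Theorem 2.** *There is an absolute constant $d$ such that computing a mixed equilibrium of a two-player box game is PPAD-complete for each of the following classes.*

1. *Each player controls one variable and the degree is at most $5d+1$. Hardness holds even if the first player has only $d+1$ strategies.*
2. *The dimension is $3d+3$, and each $\pi_i$ is quadratic and strictly convex in $x_i$.*

We reduce from the defining problem of PPAD, End-of-Line [10]. Its input consists of circuits $S,P:\{0,1\}^\nu\to\{0,1\}^\nu$ with $P(0)=0\ne S(0)$. A solution is a string $u$ with $P(S(u))\ne u$, or a string $u\ne0$ with $S(P(u))\ne u$.

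We first replace the circuits by short programs and turn these into a coloring of a planar grid. We then pass to a constant number of equations, and finally to a game.

### 3.1 A Short End-of-Line Problem

Let $f$ and $h$ be integer-valued functions on $\{0,\dots,L-1\}$. A pair $(i,j)$ of elements of this set is a *mismatch* if exactly one of $f(j)=i$ and $h(i)=j$ holds.

**Lemma 4.** *End-of-Line reduces in polynomial time to finding a mismatch of short functions $f,h$, where $h(0)=-1$ and all other values lie in $\{0,\dots,L-1\}$.*

*Proof.* We subdivide the arcs into small reversible steps, following ideas of Bennett [3] and Rubinstein [28]. Consider strings $b=(u,\alpha,v,\beta)$. The block $\alpha$ holds the gates of $S$ reading $u$, and $\beta$ holds the gates of $P$ reading $v$. A *move* does one of the following:

- it adds modulo two to the bits of a gate the values prescribed by its equation;
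- it adds one bit to another modulo two;
- it swaps two bits.

Every move is an involution involving at most four bits.

There is a sequence of moves $\gamma_1,\dots,\gamma_\tau$, independent of $w$ and of polynomial length, that has the following effect for every $w\in\{0,1\}^\nu$:
$$\begin{aligned}
&(P(w),\operatorname{tr}_S(P(w)),w,\operatorname{tr}_P(w))\to(P(w),0,w,\operatorname{tr}_P(w))\to(0,0,w,\operatorname{tr}_P(w))\\
&\quad\to(0,0,w,0)\to(w,0,0,0)\to(w,\operatorname{tr}_S(w),0,0)\\
&\quad\to(w,\operatorname{tr}_S(w),S(w),0)\to(w,\operatorname{tr}_S(w),S(w),\operatorname{tr}_P(S(w))).
\end{aligned}$$
Gates are cleared in reverse topological order and filled in topological order. The second and sixth arrows add the output bits of a circuit to a register, and the fourth swaps the two registers bit by bit.

Let $V_t$ be the set of strings reached after $t$ moves, as $w$ varies. Each $V_t$ is linear. Indeed, $\nu$ known positions hold $w$ and are free. Every other bit is zero, equals an output bit, or belongs to a gate whose equation holds. These conditions determine the string from $w$.

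Define a directed graph with nodes $(t,b)$ for $b\in V_t$. Its arcs are $(t-1,b)\to(t,\gamma_t(b))$ for $b\in V_{t-1}$, and $(\tau,b)\to(0,b)$ for $b\in V_\tau\cap V_0$. There are no loops, and all in- and out-degrees are at most one.

The string of $V_\tau$ belonging to $w$ lies in $V_0$ exactly if $P(S(w))=w$. The string of $V_0$ belonging to $w$ lies in $V_\tau$ exactly if $S(P(w))=w$. Hence $w=0$ gives a source, and every other source or sink gives a solution of End-of-Line.

Apply Lemma 3, put $L=(\tau+1)K$, and give the node $(t,b)$ the number $tK+\langle b\rangle$. Unused numbers below $L$ become isolated nodes. Exchange $0$ with the number of the known source. Let $f(z)$ be the successor and $h(z)$ the predecessor of $z$, with value $z$ if there is none, except that $h(0)=-1$.

Both functions are short. We split $z$ into $t$ and $y$ and test whether $y$ encodes an element of $V_t$. Then we either test membership in $V_0$ or $V_\tau$, or look up the description of the required move by Lemma 1 and execute it by Lemma 3.

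For $i\ne j$, both $f(j)=i$ and $h(i)=j$ say that $j\to i$ is an arc. The pair $(0,0)$ satisfies neither equation. A mismatch therefore has the form $(i,i)$, where $i\ne0$ has exactly one of a predecessor and a successor. Such a node yields a solution. ∎

### 3.2 A Short Coloring

A coloring $\chi:\{0,\dots,B\}^2\to\{0,1,2\}$ is *admissible* if color $0$ does not occur where $x=0$ or $y=0$, color $1$ does not occur where $x=B$, and color $2$ does not occur where $y=B$. A grid cell is *trichromatic* if all colors occur among its four corners.

We need the theorem of Chen and Deng [7] for short colorings, and give a direct construction.

**Lemma 5.** *End-of-Line reduces in polynomial time to finding a trichromatic cell of a short admissible coloring.*

*Proof.* Take $f,h,L$ from Lemma 4 and divide $[0,L]^2$ into unit squares. Give the horizontal and the vertical edge starting at $(i,j)$ the respective weights
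$$p(i,j)=\mathbf 1[h(i)<j]-\mathbf 1[i<j],\qquad q(i,j)=\mathbf 1[f(j)<i]-\mathbf 1[j<i].$$
All boundary edges have weight zero, except that $p(0,0)=1$. Moreover,
$$e(i,j):=p(i,j+1)-p(i,j)=\mathbf 1[h(i)=j]-\mathbf 1[i=j].$$
This equals $q(i+1,j)-q(i,j)$ unless $(i,j)$ is a mismatch. Put
$$\varphi_{ij}(s,t)=p(i,j)s+q(i,j)t+e(i,j)st.$$
Define $\varphi(i+s,j+t)=\varphi_{ij}(s,t)$ for $0\le s,t<1$, and $\varphi=0$ on the upper and right sides of $[0,L]^2$. Color $(x,y)\in\{0,\dots,6L\}^2$ with $\lfloor3\varphi(x/6,y/6)\rfloor\bmod3$. This uses $f$ and $h$ once each and is short.

Suppose that $(i,j)$ is not a mismatch. Then $\varphi_{ij}(s,1)\equiv p(i,j+1)s$ and $\varphi_{ij}(1,t)\equiv q(i+1,j)t$ modulo $1$. So $\varphi$ agrees with $\varphi_{ij}$ modulo $1$ on the closed square. The partial derivatives of $\varphi_{ij}$ are convex combinations of edge weights and lie in $[-1,1]$. Thus $3\varphi_{ij}$ varies by at most $1$ on a cell of side length $1/6$, and such a cell has at most two colors. Every trichromatic cell therefore identifies a mismatch.

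On the boundary, the points $(2,0),(3,0)$ have color $1$, the points $(4,0),(5,0)$ have color $2$, and all others have color $0$. Add a column $x=-1$ of color $1$. Add a row $y=-1$ with color $1$ for $x\le3$ and color $2$ for $x\ge4$. No new cell is trichromatic. After shifting both coordinates by one, the coloring is admissible with $B=6L+1$. ∎

### 3.3 A Constant Number of Equations

The function that carries integrality into the game is
$$g(t):=\max_{x\in\mathbb Z}\,(2tx-x^2)=t^2-\operatorname{dist}(t,\mathbb Z)^2.$$
It is nonnegative and satisfies $t^2-\frac14\le g(t)\le t^2$. It equals $t^2$ at integers and has slope $2k$ on $[k-\frac12,k+\frac12]$ for $k\in\mathbb Z$.

**Definition 3.** A *$g$-system* consists of equations
$$s_j=\Phi_j(s)^+,\qquad \Phi_j(s)=\ell_j(s)+g(\ell'_j(s)),\qquad j\in[d],$$
with rational affine forms $\ell_j,\ell'_j$. Each $\Phi_j$ either depends only on $s_1,\dots,s_{j-1}$ or has the form $c-s_k$ with a constant $c\ge0$.

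**Lemma 6.** *There is an absolute constant $d$ such that End-of-Line reduces in polynomial time to finding a rational solution of a $g$-system with $d$ equations.*

*Proof.* Equations of the first kind evaluate any expression composed of constantly many affine maps, positive parts and applications of $g$. We add three constructions.

*Feedback.* Let $F$ be a quantity that may depend on a variable $\rho$. Place $\rho=(c-\rho')^+$ before the equations for $F$, and $\rho'=(c-\rho-F)^+$ after them. Then $\rho=\min(c,\rho+F)^+$, so
$$0\le\rho\le c,\qquad F>0\Rightarrow\rho=c,\qquad F<0\Rightarrow\rho=0.\tag{1}$$
We say that $F$ *drives* $\rho$ on $[0,c]$.

*Rounding.* For $\eta>0$, let
$$r_\eta(t)=\frac{g(t-\frac12+\eta)-g(t-\frac12)}{2\eta}.$$
By the slopes of $g$, we have $r_\eta(t)=\lfloor t\rfloor$ whenever the open interval $(t,t+\eta)$ contains no integer.

*Programs.* Take $\chi$ from Lemma 5 and a short program for the three indicators $\mathbf 1[\chi(x,y)=l]$. Compute an integer $c$ exceeding all values that occur in it on grid points. Since the program has constant length, $c$ has polynomially many bits.

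We simulate each instruction correctly for integer operands $0\le a,b<c$. Sums and truncated differences are immediate, and $ab=(g(a+b)-g(a-b))/4$. For a division, let
$$F=4a+2-g(\rho+b+1)+g(\rho-b-1)$$
drive $\rho$ on $[0,c]$. The quantity $F$ differs from $4a+2-4\rho(b+1)$ by at most $\frac14$. It is thus positive at $\rho=0$ and negative at $\rho=c$, and (1) forces $F=0$. Hence
$$a+\tfrac7{16}\le\rho(b+1)\le a+\tfrac9{16}.$$
For $q=\lfloor a/(b+1)\rfloor$, this gives $q<\rho\le q+1-7/(16c)$. Therefore $r_{1/(4c)}(\rho)=q$.

We combine these constructions by the averaging technique of [10]. Introduce variables $X,Y$ and nine samples
$$\big(r_{1/9}(X+k/9),\ r_{1/9}(Y+k/9)\big),\qquad k=0,\dots,8.$$
Feed each sample into its own copy of the simulated program. Clip the outputs to $[0,1]$ and call them $o_{k0},o_{k1},o_{k2}$. Let $F_l=\sum_k(o_{kl}-o_{k0})$ for $l=1,2$. Let $F_1$ drive $X$ and $F_2$ drive $Y$ on $[0,B]$. The number of equations is bounded by an absolute constant $d$, and we pad with trivial equations.

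Consider a solution. Call sample $k$ *good* if neither $(X+\frac k9,X+\frac{k+1}9)$ nor $(Y+\frac k9,Y+\frac{k+1}9)$ contains an integer. At least seven samples are good. A good sample equals $(\lfloor X+\frac k9\rfloor,\lfloor Y+\frac k9\rfloor)$ and has correct outputs. All good samples are corners of one grid cell.

Let $n_l$ count the good samples of color $l$. Then $|F_l-(n_l-n_0)|\le2$. If $n_1>n_0+2$, then $X=B$ by (1), and admissibility gives $n_1=0$. If $n_0>n_1+2$, then $X=0$ and hence $n_0=0$. Both cases are contradictory, so $|n_1-n_0|\le2$. In the same way, $|n_2-n_0|\le2$.

If some $n_l$ were zero, there would be at most $0+2+4=6$ good samples. Hence the cell is trichromatic. ∎

### 3.4 The Base Game

Fix a $g$-system with $d$ equations. We compute an integer $R$ such that
$$0\le s_j\le\Phi_j(s)^+\ \text{ for all }j\quad\Longrightarrow\quad\textstyle\sum_js_j<R.\tag{2}$$
To do so, bound the variables in order. Use $s_j\le|\ell_j(s)|+\ell'_j(s)^2$ for equations of the first kind and $s_j\le c$ for the others. As $d$ is constant, $R$ has polynomial length.

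Let $v^0=0$, and let $v^i$ be $R$ times the $i$-th unit vector of $\mathbb R^d$. For $i\in\{0,\dots,d\}$, put
$$c_0(i,x)=x^2,\qquad c_j(i,x)=x^2-2x\,\ell'_j(v^i)-\ell_j(v^i)+v^i_j\quad(j\in[d]).$$
Choose an integer $U\ge1$ of polynomial length such that, for all $i$ and $j$, we have $|\ell'_j(v^i)|\le U$ and $c_j(i,x)>0$ whenever $|x|>U$.

In the *base game* $\Gamma$, player 1 chooses $i\in\{0,\dots,d\}$. Player 2 chooses a *label* $j\in\{0,\dots,d\}$ and an integer $x\in[-U,U]$. Their costs are $-\mathbf 1[i=j]$ and $c_j(i,x)$. Player 1 thus acts as the imitator in the imitation games of McLennan and Tourky [26].

**Lemma 7.** *If $\sigma$ is the strategy of player 1 in a mixed equilibrium of $\Gamma$, then $s=\sum_i\sigma_iv^i$ solves the $g$-system.*

*Proof.* The forms are affine and $|\ell'_j(s)|\le U$. So the least expected cost that player 2 can achieve with label $j\in[d]$ is $w_j=s_j-\Phi_j(s)$. For label $0$ it is $w_0=0$. Let $w=\min_jw_j\le0$.

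If $\sigma_j>0$, then label $j$ has maximal, and hence positive, probability. Thus $w_j=w$. Since $s_j=R\sigma_j$, it follows that $s_j\le\Phi_j(s)$ whenever $s_j>0$. By (2) we obtain $\sigma_0>0$, so $w=w_0=0$. Therefore $s_j\ge\Phi_j(s)$ for all $j$, with equality if $s_j>0$. This means $s_j=\Phi_j(s)^+$. ∎

### 3.5 Proof of the Main Theorem

We use a standard rounding argument; see for instance [14]. An *$\varepsilon$-equilibrium* is a mixed profile in which every strategy in the support of a player has expected cost within $\varepsilon$ of her optimum.

**Lemma 8.** *Let $C,Q,r$ be positive integers. Consider a finite two-player game whose costs are multiples of $1/Q$ of absolute value at most $C$. Suppose we are given an $\varepsilon$-equilibrium with supports of size at most $r$, where*
$$\varepsilon<\varepsilon_0:=\big((r+1)!\,(2CQ)^{r+1}\big)^{-1}.$$
*Then an exact equilibrium can be computed in polynomial time, provided that costs and best responses can.*

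*Proof.* Let $T_1,T_2$ be the supports. Minimize $\delta\ge0$ over distributions $\sigma_2$ on $T_2$ subject to
$$\pi_1(x,\sigma_2)-\pi_1(x',\sigma_2)\le\delta\qquad(x\in T_1,\ x'\in X_1).$$
After scaling, this linear program has at most $r+1$ variables and integer coefficients of absolute value at most $2CQ$. By Cramer's rule, its value is zero or at least $\varepsilon_0$. The value is at most $\varepsilon$, so it is zero.

Best responses provide a separation oracle, and the ellipsoid method [15] finds an optimal $\sigma_2$. The symmetric program gives $\sigma_1$ on $T_1$. All strategies in $T_1$ and $T_2$ are then best responses, so $(\sigma_1,\sigma_2)$ is an equilibrium. ∎

*Proof of Theorem 2.* For hardness, it suffices by Lemmas 6 and 7 to recover an equilibrium of $\Gamma$.

*Hardness of the first class.* Let $\mathcal L_0,\dots,\mathcal L_d$ be the Lagrange polynomials of degree $d$ with $\mathcal L_j(l)=\mathbf 1[j=l]$ for $l\in\{0,\dots,d\}$. They sum to $1$. By interpolation in $i$, we regard each $c_j(i,x)$ as a polynomial of total degree at most $d+1$.

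Let $T>2U$ be an integer. Player 1 chooses $i\in\{0,\dots,d\}$, player 2 chooses an integer $y\in[-U,dT+U]$, and
$$\pi_1(i,y)=-\sum_{j=0}^d\mathcal L_j(i)\,\mathcal L_j(y/T),\qquad \pi_2(i,y)=\sum_{j=0}^d\mathcal L_j(y/T)^4\,c_j(i,y-jT).$$
The degree is at most $5d+1$. If $|y-jT|>U$ for all $j$, then $\pi_2(i,y)>0=\pi_2(i,0)$ for every strategy $i$. Such a $y$ is strictly dominated. The remaining strategies $y=jT+x$ with $|x|\le U$ correspond bijectively to the strategies $(j,x)$ of $\Gamma$.

Let $D\ge1$ bound the coefficients of the quadratics $c_j(i,\cdot)$ for $i,j\in\{0,\dots,d\}$. At $y=jT+x$ we have
$$\mathcal L_l(y/T)=\mathbf 1[l=j]+O(U/T),\qquad c_l(i,y-lT)=O(DT^2),\qquad c_j(i,x)=O(DU^2),$$
with constants depending only on $d$. The terms of $\pi_2$ with $l\ne j$ are thus $O(DU^4/T^2)$. Both costs therefore differ from those of $\Gamma$ by $O(DU^3/T)$. We choose $T$, of polynomial length, so that this error is below $\varepsilon_0/2$. Here $\varepsilon_0$ is the threshold of Lemma 8 for $\Gamma$ and $r=4d+2$.

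Every equilibrium of the new game is now an $\varepsilon$-equilibrium of $\Gamma$ with $\varepsilon<\varepsilon_0$. The expected cost of player 2 is a polynomial in $y$ of degree at most $4d+2$. It is nonconstant, being zero at $0$ and positive at $-U-1$. It takes the same value at all points of her support, which thus has at most $4d+2$ elements. Lemma 8 yields an equilibrium of $\Gamma$.

*Hardness of the second class.* Write $c_j(i,\xi-U)=\xi^2+p_{ij}\xi+q_{ij}$. Player 1 chooses $a\in\{0,1\}^{d+1}$. Player 2 chooses $z\in\{0,1\}^{d+1}$ and $\xi\in\{0,\dots,2U\}^{d+1}$. With indices running from $0$ to $d$, put
$$\bar\pi_1=-\sum_ia_iz_i,\qquad\bar\pi_2=\sum_j\xi_j^2+\sum_{i,j}a_i(p_{ij}\xi_j+q_{ij}z_j).$$
Let $W$ exceed twice the maximum of $|\bar\pi_1|$ and $|\bar\pi_2|$ on the boxes. The costs are
$$\begin{aligned}
\pi_1&=\bar\pi_1+W\Big[\big(\textstyle\sum_ia_i-1\big)^2\Big]+\sum_ia_i(a_i-1),\\
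\pi_2&=\bar\pi_2+W\Big[\big(\textstyle\sum_jz_j-1\big)^2+\sum_j\xi_j(1-z_j)\Big]+W^2\sum_jz_j(z_j-1).
\end{aligned}$$
The last sums vanish at binary points. They make the costs strictly convex in the own variables; for player 2, note that $\xi^2-W\xi z+W^2z^2$ is positive definite.

The square brackets are nonnegative integers, so a strategy with nonzero bracket is strictly dominated. In the remaining strategies, $a$ and $z$ are unit vectors and $\xi$ vanishes outside the support of $z$. On these strategies the game is exactly $\Gamma$.

*Membership in PPAD.* Write $\pi_i(x)=p_{i0}(x_i)+p_i(x_i)^\top m(x_{-i})$. Here $m(\cdot)\in\mathbb Z^r$ lists the nonconstant monomials of a strategy up to the degree of the game, padded with zeros, and $r$ is constant.

For every rational $\mu\in\mathbb R^r$, we can compute a minimizer $\mathrm{BR}_i(\mu)$ of $p_{i0}+p_i^\top\mu$ over $X_i$ in polynomial time. In the first class, we compare the endpoints and the integers next to the real roots of the derivative. In the second class, $p_i$ is affine and Theorem 1 applies.

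Take a cube containing all vectors $m(\cdot)$ and its Freudenthal triangulation with mesh $\eta$ in the maximum norm. Let $F_i$ be the piecewise linear self-map of the cube that equals $m(\mathrm{BR}_i(\mu))$ at every vertex $\mu$. The map
$$F(\mu_1,\mu_2)=(F_2(\mu_2),F_1(\mu_1))$$
is computable in polynomial time and has a Lipschitz constant of polynomial length. For such maps, finding a point with $\|F(\mu)-\mu\|_\infty\le\eta$, with $\eta$ given in binary, is in PPAD [14, Proposition 2.2].

Given such a point, write $\mu_i$ as a convex combination of the vertices of a simplex containing it. Let player $i$ play the strategies $\mathrm{BR}_i$ of these vertices with the same weights. Each of these vertices is within $2\eta$ of the expected monomial vector of her rival. We obtain an $\varepsilon$-equilibrium with supports of size at most $r+1$ and $\varepsilon=4\eta\max_{i,x_i}\|p_i(x_i)\|_1$. For a suitable $\eta$ of polynomial length, Lemma 8 completes the proof. ∎

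### 3.6 The Convexified Instance

In a quadratic box game, $\pi_i(x)$ is the sum of $q_i(x_i):=\pi_i(x_i,0)$, a bilinear term, and a term independent of $x_i$. We replace $X_i$ by $\operatorname{conv}(X_i)$ and $q_i$ by its convex envelope over $X_i$. This gives a convexified instance in the sense of [17], which we call *canonical*.

**Corollary 1.** *For the second class of Theorem 2, computing an equilibrium of the canonical convexified instance is PPAD-complete.*

*Proof.* The envelope at $\mu_i$ is the least expected value of $q_i$ over distributions on $X_i$ with mean $\mu_i$. Against a given mean of the rival, the convexified problem and the integer problem therefore have the same optimal value. Moreover, the optimal solutions of the former are the means of the optimal distributions for the latter. Since the interaction is bilinear, the equilibria of the convexified instance are exactly the means of mixed equilibria. This gives membership.

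In the games constructed above, the mean of $a$ is the distribution $\sigma$ of Lemma 7. This gives hardness. ∎

By contrast, the continuous relaxation is solved by trying the constantly many sets of active bounds, with one linear program for each.

## 4 Pure Equilibria

### 4.1 Deciding Existence

**Theorem 3.** *Deciding whether a two-player game of dimension six has a pure equilibrium is NP-complete for*

1. *player-convex quadratic box games, and*
2. *jointly constrained player-linear games.*

*The same holds for three players with two variables each.*

*Proof.* Equilibria can be verified by Theorem 1. For hardness, let $0\le a<b$ and $c\ge2$ be integers. It is NP-complete to decide whether $t^2\equiv a\pmod b$ for some integer $1\le t<c$ [25].

Player 1 chooses integers $t\in[1,c-1]$ and $l\in[-1,c^2]$, and we write $s=a+bl$. Player 2 chooses two pairs $(\xi_j,z_j)\in\{0,\dots,c\}\times\{0,1\}$. The costs are
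$$\pi_1=l(1-z_1-z_2),\qquad\pi_2=\psi(\xi_1,z_1)+\psi(\xi_2,z_2).$$
For the first class, take
$$\psi(\xi,z)=\xi^2-2t\xi+sz+2c\xi(1-z)+4c^2z(z-1),$$
which is convex in $(\xi,z)$. For the second, take $\psi(\xi,z)=sz-t\xi$ and add the joint constraints $\xi_j\le t$ and $\xi_j\le cz_j$. In both cases, the minimum of $\psi$ over $\xi$ is $0$ for $z=0$ and $s-t^2$ for $z=1$.

Consider an equilibrium. If $s<t^2$, then $z_1=z_2=1$, so $l=c^2$ and $s>t^2$. If $s>t^2$, then $z_1=z_2=0$, so $l=-1$ and $s<0$. Both cases are contradictory. Hence $s=t^2$, and $t$ solves the congruence.

Conversely, given a solution $t$, choose $l=(t^2-a)/b$, $(\xi_1,z_1)=(t,1)$ and $(\xi_2,z_2)=(0,0)$. Player 2 is optimal and player 1 is indifferent. The argument is unchanged if the two pairs belong to different players. ∎

**Theorem 4.** *Deciding whether a two-player box game of dimension six and degree four has a pure equilibrium is $\Sigma_2^p$-complete.*

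*Proof.* Membership follows from the definition of an equilibrium. We reduce from Subset-Sum-Interval, which is $\Sigma_2^p$-complete [13] and was used in [6] for games of growing dimension. Given positive integers $a_1,\dots,a_m$, $R$ and $r\le m$, it asks whether some integer $S\in[R,R+2^r)$ is not a subset sum of the $a_i$.

Apply Lemma 2 with a power of two $M>R+2^r+\sum_ia_i$. Player 1 chooses $S$ in the given interval and $p\in\{0,1\}$. Player 2 chooses $z\in\{0,1\}$ and integers $y\in[0,H]$ and $l_1,l_2\in[0,H^2]$. Put
$$E=\big(y(H-y)-Kl_1\big)^2+(y-zS-Ml_2)^2,\qquad\pi_1=(p-z)^2,\qquad\pi_2=2E+(2p-1)z.$$
With $z=0$, player 2 attains $E=0$ by setting all her variables to zero. With $z=1$, she can attain $E=0$ exactly if some code is congruent to $S$ modulo $M$. By the choice of $M$, this means that $S$ is a subset sum.

An equilibrium must have $p=z$. The case $p=z=1$ is impossible, since player 2 then pays at least $1$. The case $p=z=0$ extends to an equilibrium exactly if she cannot attain $E=0$ with $z=1$, that is, exactly if $S$ is not a subset sum. ∎

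### 4.2 Potential Games

**Theorem 5.** *There is a fixed dimension in which computing a pure equilibrium is PLS-complete for box games with a common cost function of degree at most five that is convex and at most quadratic in each player's variables on the strategy space. Hardness holds with at most three variables per player.*

*Proof.* Best responses can be computed by Theorem 1, so the problem is in PLS. For hardness, we use the defining problem of PLS [20]: given circuits $S$ and $\operatorname{val}$, the latter with nonnegative integer output, find $u$ with $\operatorname{val}(S(u))\ge\operatorname{val}(u)$.

*A short local search problem.* Let $C$ be a circuit computing both functions. Consider strings $b$ with two blocks, numbered $0$ and $1$, each holding an input and the gate bits of $C$. If block $c$ is correctly evaluated with input $u$, the other block can be overwritten in $\tau$ steps. We first copy the bits of $S(u)$ into its input and then evaluate its gates in topological order. Each step establishes one linear equation and preserves the earlier ones.

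Call $(t,c,b)$ *valid* if block $c$ satisfies all gate equations and the equations of the first $t\le\tau$ steps hold. For fixed $t$ and $c$, this defines a linear set. A valid triple has potential $(\tau+1)\operatorname{val}(u)+\tau-t$, where $\operatorname{val}(u)$ is a linear form in $b$.

For $t<\tau$, the successor of the triple performs the next step and increases $t$, which lowers the potential. For $t=\tau$, the successor is $(0,1-c,b)$. This lowers the potential exactly if $\operatorname{val}(S(u))<\operatorname{val}(u)$.

Number the triples by $(2t+c)K+\langle b\rangle$ and put $L=2(\tau+1)K$. Give all other numbers below $L$ a larger potential and a fixed valid successor. By Lemmas 1 and 3, the successor $f$ and the potential $\phi$ are short. Every $z$ with $\phi(f(z))\ge\phi(z)$ yields a solution.

*The game.* We use two alternating copies of a computation, as in Krentel's reductions [23]. Take a program for $f$ and $\phi$ with a constant number $J$ of instructions. By inserting copies, we may assume that no instruction uses an operand twice. Let $B\ge L$ bound its values on inputs below $L$.

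For each copy $c\in\{0,1\}$, one player controls the input $z^c\in\{0,\dots,L-1\}$. One player per instruction controls $(w,r,r')\in\{0,\dots,B\}^3$, where $w$ represents the result. Each instruction has a penalty:

| Instruction | Penalty |
|---|---|
| constant $\kappa$ | $(w-\kappa)^2$ |
| $a+b$ | $(w-a-b)^2$ |
| $ab$ | $(w-ab)^2$ |
| $(a-b)^+$ | $(a-b-w+r)^2+2wr$ |
| $\lfloor a/(b+1)\rfloor$ | $(a-(b+1)w-r)^2+(b-r-r')^2$ |

Each penalty is a nonnegative integer and is convex and at most quadratic in the variables of any one player. It vanishes only if $w$ is the correct result for the current operands. If all earlier penalties of the copy vanish, its owner can make it vanish.

Let the integer $G$ bound all penalties $e_j^c$, and put $E^c=\sum_{j=1}^J(G+1)^{J-j}e^c_j$. If $E^c>0$, the owner of the first nonzero penalty can lower $E^c$ by at least $1$. With output variables $f^c$ and $\phi^c$, define
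$$\Psi^c=W_3E^c+W_2\phi^c+W_1(z^{1-c}-f^c)^2+E^{1-c}.$$
We choose $W_1,W_2,W_3$ in this order, each larger than the maximum of the sum of all terms to its right. A final player controls a bit $c$, and the common cost is $(1-c)\Psi^0+c\Psi^1$. It has the stated degree and convexity.

Consider an equilibrium with control bit $c$. The weights imply first that $E^c=0$, then that $z^{1-c}=f(z^c)$, and then that $E^{1-c}=0$. The cost is therefore $W_2\phi(z^c)$. Switching the control bit gives cost at most $W_2\phi(f(z^c))+W_1B^2$. Since $W_2>W_1B^2$ and switching is not profitable, we obtain $\phi(f(z^c))\ge\phi(z^c)$. ∎

## 5 Tractable Cases

The following results use standard tools and delimit Theorem 3. Following [17], a player-linear game is *hole-free* if, for every feasible $x$ and every $i$,
$$\operatorname{conv}(X_i(x_{-i}))=\{y_i\in\mathbb R^{k_i}\mid A_i(y_i,x_{-i})\ge b_i\}.$$

**Theorem 6.** *In fixed dimension, one can compute a pure equilibrium or decide that none exists in polynomial time for*

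1. *hole-free player-linear GNEPs,*
2. *player-linear NEPs, and*
3. *quadratic GNEPs with one variable per player.*

*Proof.* In the first case, a feasible profile is an equilibrium exactly if each $x_i$ solves the linear relaxation of the problem of player $i$. By duality and Carathéodory's theorem, this holds exactly if her cost vector is a nonnegative combination of the $x_i$-parts of at most $k_i$ tight rows. The cost vector is affine in $x$. There are polynomially many choices of rows for all players together, and each gives a mixed-integer linear program of fixed dimension.

In the second case, we replace the constraints of each player by a description of $\operatorname{conv}(X_i)$ using Theorem 1. The resulting game is hole-free.

In the third case, $X_i(x_{-i})$ is an integer interval. We introduce its endpoints $l_i\le x_i\le u_i$ as integer variables. They are characterized by being feasible for player $i$ while $l_i-1$ and $u_i+1$ each violate some row. We enumerate these rows, and also whether $l_i<x_i$ and whether $x_i<u_i$. As the costs are quadratic,
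$$\pi_i(y,x_{-i})-\pi_i(x)=(y-x_i)D_i(y,x)$$
with $D_i$ affine. Thus $x_i$ is optimal exactly if two conditions hold. If $x_i<u_i$, then $D_i\ge0$ at $y=x_i+1$ and $y=u_i$. If $l_i<x_i$, then $D_i\le0$ at $y=l_i$ and $y=x_i-1$. We again obtain polynomially many integer linear programs of fixed dimension. ∎

## 6 Conclusions

We showed that equilibrium problems for integer games are complete for PPAD, PLS, NP and $\Sigma_2^p$ already in fixed dimension. Polynomial algorithms for best responses and for the continuous relaxation therefore do not lead to one for equilibria, unless PPAD is solvable in polynomial time. Exact convexification does not remove this obstacle. Tractability needs further structure, such as hole-freeness.

Our reductions rely on numbers of large magnitude, which is unavoidable: with polynomially many strategies and fixed dimension and degree, one can enumerate all pure profiles and all supports of bounded size. We made no attempt to optimize the constants in Theorems 2 and 5. The smallest degree at which two players with one variable each face a PPAD-complete problem remains open.
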